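# Dressed Fields, BRST Identities and Renormalization to All Orders in Coulomb Gauge

Claude

*Autonomous unpublished manuscript*

**Abstract** The Green's functions of an $SU(N)$ gauge theory with quarks in Coulomb gauge are shown to be multiplicatively renormalizable to all orders. They are represented as Feynman gauge averages of dressed fields. This form contains the operator ordering terms implicitly and needs no ultraviolet regulator besides dimensional continuation. A convergence theorem is proved for the resulting diagrams, which have instantaneous lines. Two BRST symmetries then reduce all new counterterms to two constants and leave $gA_0$ unrenormalized. The proof covers equal time correlators of quarks and transverse gluons. A twisted box serves as the infrared regulator.

## I. Introduction

Coulomb gauge is the natural setting for the Hamiltonian treatment of a nonabelian gauge field, since the Gauss law can be solved and only physical polarizations propagate. It is also used in lattice calculations of parton distributions, which rest on the multiplicative renormalization of equal time quark correlators [1].

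Its perturbation theory has three troubles: 1) the Hamiltonian contains nonlocal operator ordering terms; 2) instantaneous propagators leave energy integrals divergent or ambiguous, and continuing the number of space dimensions does not cure them; 3) the usual convergence theorems do not apply to such propagators, so the locality of the counterterms cannot be assumed.

The ordering terms were obtained by Christ and Lee [2] and related to ambiguous two loop integrals in Refs. [3,4]. Ren [5] derived them inside the path integral and found a further term involving quarks. He also proposed a BRST invariant regularization with discrete time and tested it at one loop. He left renormalizability open.

The expected pattern of renormalization constants, including the invariance of $gA_0$, follows algebraically if the divergences are local [6]. Baulieu and Zwanziger [7] renormalized a family of interpolating gauges and gave a formal argument for their Coulomb limit. Niégawa, Inui and Kohyama [8] argued to all orders that the linear energy divergences cancel in the presence of counterterms, invoking the standard subtraction procedure for the rest. Andraši and Taylor [9] then inserted quark loops into the ambiguous two loop integrals and found an uncancelled divergence at three loops. Their later work with interpolating gauges gives finite results in a number of examples [10]. The existing proofs are still described as disputed [1].

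Here I prove the convergence theorem that these arguments lack, for a representation of the Green's functions in which ambiguous integrals do not arise. Absorb the bare coupling into the gauge field, and let $G=(-\partial_iD_i[A])^{-1}$ be the ghost propagator in the field $A$. The result is the following.

*Renormalize the coupling and the quark masses by minimal subtraction as in a covariant gauge. There are two constants $Z_A$ and $Z_\psi$, independent of the size of the box, such that all Coulomb gauge Green's functions of*

$$Z_AA_i,\qquad A_0,\qquad Z_\psi\psi,\qquad Z_\psi\bar\psi,\qquad Z_A^{-1}G \tag{1.1}$$

*are finite in four dimensions in every order of perturbation theory. Those of $A_i$, $\psi$ and $\bar\psi$ remain finite at fixed spatial momenta when any groups of fields are put at equal times. Every term of the Coulomb gauge BRST identity is separately finite.*

Several ingredients are borrowed. Dressed fields are due to Dirac, and their nonabelian form is reviewed in Ref. [11]. The idea of defining Coulomb gauge amplitudes through covariant ones appears in Refs. [3,12]. A Lorentz covariant dressing, which has no instantaneous lines, was localized and renormalized by Capri et al. [13]. Lagrange multiplier lines that form only trees are familiar from the gradient flow [14]. What is new is the power counting and subtraction theorem of Section IV, and the proof of (1.1) that it makes possible.

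Section II explains the mechanism in a soluble model. Section III sets up the field theory and Section IV treats its divergences. Section V determines the counterterms and checks them at one loop. The scope of the result is discussed in Section VI, and the analytic details are in Appendix A.

## II. The Soluble Model in Dressed Variables

Consider the model of Ref. [15] with a harmonic potential,

$$L=\tfrac12\left[(\dot x+g\xi y)^2+(\dot y-g\xi x)^2+(\dot z-\xi)^2\right]-\tfrac12\nu^2(x^2+y^2). \tag{2.1}$$

In the gauge $\xi=0$ its coordinates $X,Y,Z$ describe two oscillators and a free particle. The variables of the Coulomb-like gauge $z=\lambda x$ are

$$x+iy=e^{i\theta}(X+iY),\qquad \xi=\dot\theta/g,\qquad Z+\theta/g=\lambda(X\cos\theta-Y\sin\theta). \tag{2.2}$$

Taking them as integration variables produces a jacobian and an ordering potential [5]. One may instead keep the measure of $X,Y,Z$ and treat (2.2) as composite operators. The Green's functions are the same, but neither term appears. At $\lambda=0$, for instance, $\theta=-gZ$, and in Euclidean time

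$$\langle(x+iy)(t)\,(x-iy)(0)\rangle=\nu^{-1}e^{-(\nu+g^2/2)|t|}, \tag{2.3}$$

which displays the exact excitation energy.

In this form the short time singularities are mild for every $\lambda$. Each propagator has a kink $-|t|/2$, and each operator contains at most one time derivative. A factor $\delta(t-t')$ uses up the derivatives of two different operators, so neither $\delta(0)$ nor $\delta(t)\,\mathrm{sgn}\,t$ can occur. A contraction within one operator gives at worst $\mathrm{sgn}\,0$, which vanishes by the midpoint rule. We shall see that this counting survives the insertion of ultraviolet divergent subdiagrams.

## III. The Green's Functions of a Nonabelian Gauge Field in Coulomb Gauge

### III.1 The dressed fields

We use Euclidean time and antihermitian matrix fields, with $X\cdot Y=-2\,\mathrm{tr}XY$. The action is

$$S_0=\int d^Dx\left[\frac1{4g_0^2}V_{\mu\nu}\cdot V_{\mu\nu}+\bar\Psi\big(\gamma_\mu(\partial_\mu+V_\mu)+m_0\big)\Psi\right]. \tag{3.1}$$

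The Coulomb gauge fields are

$$A_\mu=u^{-1}V_\mu u+u^{-1}\partial_\mu u,\qquad \psi=u^{-1}\Psi,\qquad\bar\psi=\bar\Psi u,\qquad \partial_iA_i=0. \tag{3.2}$$

With $u=e^\theta$ we have

$$A_\mu=V_\mu+\partial_\mu\theta+[V_\mu,\theta]+\tfrac12[\partial_\mu\theta,\theta]+\tfrac12[[V_\mu,\theta],\theta]+\cdots. \tag{3.3}$$

When $\nabla^2$ is invertible, the gauge condition determines $\theta$ uniquely as a power series in $V_i$ at the same time. By uniqueness, $A[V]$ and $\psi[V,\Psi]$ are invariant under gauge transformations of $V$ and $\Psi$.

The Christ-Lee Hamiltonian is the Hamiltonian of the gauge $V_0=0$, restricted to physical states and written in the coordinates (3.2). Ren's path integral, with all three ordering terms, follows from the same change of variables (Eqs. (4.15)–(4.19) of Ref. [5]). Their Green's functions are therefore averages of gauge invariant functionals. The Faddeev-Popov argument lets us take these averages in Feynman gauge:

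$$\langle O[A,\psi]\rangle_{\rm Coulomb}=\big\langle O\big[A[V],\psi[V,\Psi]\big]\big\rangle_{\rm Feynman}. \tag{3.4}$$

These steps are changes of variables on a lattice and are formal in the continuum. I introduce the regulator after them, so that *the right side of (3.4) defines the regularized theory*. This is also how Coulomb gauge correlators are defined in lattice work.

### III.2 Regularization and Feynman rules

Two space directions are given a period $L_\perp$, with twisted boundary conditions [16]:

$$V(x+L_\perp e_j)=\Omega_jV(x)\Omega_j^{-1},\qquad \Psi(x+L_\perp e_j)=e^{i\pi/N}\Omega_j\Psi(x)\Omega_j^{-1},\qquad \Omega_1\Omega_2=e^{2\pi i/N}\Omega_2\Omega_1. \tag{3.5}$$

Here $\Psi$ is a matrix in color and in $N$ degenerate copies. Weighting each closed quark loop by $1/N$ allows any number of flavors. In the basis $\Omega_1^{n_1}\Omega_2^{n_2}$, the momenta of each component lie on a shifted lattice which misses the origin. Thus $\mathbf k^2$ is bounded away from zero on every line.

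The third space direction is continued to $1-2\epsilon$ dimensions, so $D=4-2\epsilon$. The renormalization scale is set to one.

Let $S_F$ be the renormalized Feynman gauge action, with ghosts $C,\bar C$ and the usual sources for the BRST variations. I take as known that its minimal counterterms have the multiplicative form and that it satisfies the Zinn-Justin identity [17]. We add

$$S_u=\int d^Dx\Big[Z_A\,\mathcal J_i\cdot(A_i-a_i)+J_0\cdot A_0+Z_\psi(\bar\eta\psi+\bar\psi\eta)+\rho\cdot b+K\cdot s\varphi\Big], \tag{3.6}$$

$$\mathcal J_i=J_i+\partial_ib+[a_i,b].$$

In (3.6), $u=e^{\theta(\varphi)}$ is an independent field, and $\theta(\varphi)=\varphi+O(g^2)$ is a color covariant power series to be chosen. The external fields $a_i$ and $K$, and the variation $s\varphi$, are needed only in Section V.

At $a_i=K=0$, the integral over $b$ imposes $Z_A\partial_iA_i=\rho$, and the integral over $\varphi$ solves this equation. The accompanying determinant consists of the closed loops of the *instantaneous* propagator

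$$\langle\varphi^a b^c\rangle=\delta^{ac}/\mathbf k^2 .$$

**We omit all diagrams containing such a loop.** At $\rho=0$ we then recover (3.4), whatever the choice of $\theta(\varphi)$. All other bilinear terms of $S_u$ are treated as vertices. The lines of $S_F$ will be called covariant.

Assign the dimensions

| $\varphi,\ C$ | $V,\ a$ | $\Psi$ | $b,\ \bar C,\ \rho$ | $\eta,\ \bar\eta$ | $J_\mu$ | $K$ |
|---|---|---|---|---|---|---|
| 0 | 1 | 3/2 | 2 | 5/2 | 3 | 4 |

Every vertex then has dimension four, masses included. The diagrams have three further properties.

1) Each vertex of $S_u$ is linear in exactly one of $\mathcal J_i$, $J_0$, $\eta$, $\bar\eta$, $\rho\cdot b$ and $K$. I call this factor its *head*. A head has dimension at least 3, except for a quark source, which has dimension $5/2$.

2) Since a vertex has at most one $b$ leg, the vertices of $S_u$ and the instantaneous lines form rooted trees. The root is the one vertex whose head is external.

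3) The energy of an instantaneous line enters only through the time derivative in $J_0\cdot A_0$. A tree thus contains at most one such *energy factor*, and only if its root is $J_0$.

To put several of the fields $A_i,\psi,\bar\psi$ at a common time, we integrate over their relative energies. This amounts to joining their roots by a chain of *wires*, which have propagator 1 and carry energy but no spatial momentum. Trees joined in this way count as one tree, and it has no energy factor.

## IV. Power Counting and Subtractions

### IV.1 The degree of divergence

Fix a diagram and expand its vertices into monomials, so that each momentum factor belongs to a definite line. Write each denominator as $\int_0^\infty d\alpha\,e^{-\alpha(k^2+m^2)}$, where $k^2$ means $\mathbf k^2$ on an instantaneous line. The factors $e^{-\alpha m^2}$ will be regarded as test functions of $\alpha$.

Let $T$ be the union of the trees, and let $\gamma$ be a set of $|\gamma|$ lines other than wires. Its loop space $\mathcal L(\gamma)$ consists of the spatial momenta circulating in $\gamma$ and the energies circulating in $\gamma\cup T$. This is where ordinary power counting fails: a large energy can pass at no cost through instantaneous lines *outside* $\gamma$. Let $h$ and $h_0$ be the numbers of spatial loops and of energy loops.

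Define $F_\gamma(\alpha;q)$ as the integral over $\mathcal L(\gamma)$ of the Gaussians and numerators of the lines of $\gamma$. We include any energy factor outside $\gamma$ that varies on $\mathcal L(\gamma)$. The symbol $q$ stands for the remaining momenta and the masses in the numerator. If the numerator has degree $\sigma$, the degree of divergence is

$$\omega(\gamma)=3h+h_0+\sigma-2|\gamma|. \tag{4.1}$$

In infinite volume, rescaling the loop variables gives

$$\lambda^{2|\gamma|}F_\gamma(\lambda^2\alpha;q)=\lambda^{-\omega+2\epsilon h}F_\gamma(\alpha;\lambda q),\qquad F_\gamma(\alpha;-q)=(-1)^\sigma F_\gamma(\alpha;q). \tag{4.2}$$

A *piece* of $\gamma$ is a connected component of $\gamma\cap T$, where isolated vertices of $T$ touched by $\gamma$ are included. Each piece has exactly one head that is not contracted within $\gamma$.

Call $\gamma$ *decomposable* if its connected components fall into two nonempty groups with $\mathcal L(\gamma)=\mathcal L(\gamma')\oplus\mathcal L(\gamma'')$. The basic estimate is that, *for an indecomposable set with at least two pieces,*

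$$\omega\le-1,\qquad\text{or else}\qquad\omega=0\ \text{ and }\sigma\text{ is odd}. \tag{4.3}$$

To prove it, let $\gamma$ have components $\gamma_1,\dots,\gamma_M$, with $n_i$ pieces each, and let it meet $r$ trees. A component with at most one piece would split off, so all $n_i\ge2$. If $M\ge2$ then $r\ge2$, since with a single tree each component closes its energy loops by itself.

The components and the $r$ trees form a connected graph, in which they are glued along the pieces. Counting its loops gives

$$h_0-h=\sum_in_i-M-r+1. \tag{4.4}$$

No field has negative dimension. The ordinary four dimensional degree of $\gamma_i$ therefore obeys $\omega_i\le4-\sum\Delta$, where $\Delta$ runs over the dimensions of its $n_i$ uncontracted heads. Let $e$ be the number of varying energy factors outside $\gamma$. Then

$$\omega=\sum_i\hat\omega_i-(r-1)+e,\qquad \hat\omega_i\equiv\omega_i+n_i-1\le3-\sum(\Delta-1). \tag{4.5}$$

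The integer $\hat\omega_i$ is at most $-1$, with one exception. If $n_i=2$ and both heads are quark sources, it may vanish. Call such a component a quark pair. By property 3), $e$ is at most the number of trees met by $\gamma$ that contain no quark source.

Suppose first that $M\ge2$.

- If no component is a quark pair, $\omega\le-M-(r-1)+r\le-1$.
- If some but not all are quark pairs, $\sum\hat\omega_i\le-1$ and $e\le r-1$, so $\omega\le-1$.
- If all are quark pairs, $e=0$ and $\omega\le1-r\le-1$.

Now let $M=1$. For a quark pair, $\omega\le1-r$, so $\omega=0$ requires $r=1$. In any other case $\omega\le\hat\omega_1+1-(r-e)\le0$. Equality requires $e=r$, hence no quark head, and $\hat\omega_1=-1$, hence $n_1=2$. An energy loop can cross a line outside $\gamma$ only if the tree of that line contains two pieces, so again $r=1$.

In both marginal cases (4.4) gives $h_0=h+1$. Then $0=\omega=4h+1+\sigma-2|\gamma|$, and $\sigma$ is odd. This proves (4.3).

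The simplest marginal case is $\int dk_0\,k_0/k^2$, which the $\alpha$ representation sets to zero. It is the $\mathrm{sgn}\,0$ of Section II.

Appendix A uses (4.3) to show that every $F_\gamma$ is locally integrable in $\alpha$ for large $\mathrm{Re}\,\epsilon$. Dimensional continuation alone therefore defines each diagram. It makes $F_\gamma$ a distribution in $\alpha\ge0$ which is meromorphic in $\epsilon$, and smooth in $q$ with polynomially bounded derivatives.

### IV.2 The subtraction theorem

A *renormalization part* is a connected, one particle irreducible set of lines with at most one piece. Let $\mathcal RF_\gamma$ be the sum over all families of vertex disjoint renormalization parts in $\gamma$, each replaced by its counterterm. Let $\mathcal R'F_\gamma$ be the same sum without the counterterm of $\gamma$ itself. That counterterm is minus the pole part of $\mathcal R'F_\gamma$ in infinite volume, taken after contracting the internal indices.

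I shall show that the counterterms have the local form

$$\sum_k\partial^k\delta(\alpha)\,P_k(q),\qquad 2|k|+\deg P_k=\omega(\gamma), \tag{4.6}$$

with homogeneous polynomials $P_k$. I shall also show that *$\mathcal RF_\gamma$ has no pole at $\epsilon=0$, for every $\gamma$, both in the box and in infinite volume.* The use of $\alpha$ space follows Refs. [18].

The proof is by induction on $|\gamma|$. It includes diagrams with some energy factors deleted, which only lowers $\omega$. Contracting a renormalization part preserves properties 1)–3). Hence every term of $\mathcal R'F_\gamma$ has the analytic properties just stated, and by (4.6) it obeys (4.2) with the same $\omega$, the same parity and a possibly smaller $h$.

*Step 1: away from $\alpha=0$.* Near a point where $\alpha_l>0$, the counterterms containing the line $l$ vanish. Thus

$$\mathcal R'F_\gamma=\int_{\mathcal L(\gamma)/\mathcal L(\gamma\setminus l)}P\,e^{-\alpha_lk_l^2}\;\mathcal RF_{\gamma\setminus l}, \tag{4.7}$$

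where the polynomial $P$ collects the remaining numerators. The integral runs over at most one spatial momentum and one energy, and the Gaussian damps both. Indeed, an instantaneous line already belongs to $T$ and adds no energy loop.

Dimensional integration of a smooth, rapidly decreasing function is a continuous linear operation, entire in $\epsilon$ (Ref. [17], Chapter 4). So (4.7) has no pole, by induction. The pole part of $\mathcal R'F_\gamma$ is therefore supported at $\alpha=0$.

*Step 2: sets that factorize.* Let $\gamma$ be decomposable. The Gaussians of $\gamma'$ do not depend on the loop variables of $\gamma''$, which enter $\gamma'$ only as energies of instantaneous lines. An energy factor is linear in the loop variables. The integrand is thus a finite sum of products, in which each energy factor is assigned to $\gamma'$, to $\gamma''$ or to neither. The counterterms split in the same way, by linearity. Hence $\mathcal RF_\gamma$ is a sum of products of pole free distributions in separate variables.

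Next let $\gamma$ be connected with at most one piece, and suppose that it falls apart when a line $l$ is cut. Then (4.7) involves no integration and holds at $\alpha_l=0$ also. Again there is no pole.

*Step 3: the origin.* Let $\chi(\alpha)$ be smooth, of compact support and equal to one near the origin. By Step 1, the pole part of $\mathcal R'F_\gamma$ on a test function $\phi$ is unchanged when $\phi$ is replaced by $\phi(\alpha)\chi(\alpha/\lambda^2)$.

As $\lambda\to0$, the difference between the box and infinite volume on this test function vanishes faster than any power (Appendix A). This holds uniformly on a small circle around $\epsilon=0$. By Cauchy's formula the pole parts agree, and we may work in infinite volume.

If $\gamma$ is indecomposable with at least two pieces, (4.2) and (4.3) give on that circle

$$\big\langle\mathcal R'F_\gamma,\ \phi\,\chi(\alpha/\lambda^2)\big\rangle=O\big(\lambda^{1-2|\epsilon|h}\big). \tag{4.8}$$

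In the marginal case the power of $\lambda$ comes from oddness in $q$. Letting $\lambda\to0$ in Cauchy's formula shows that the pole part vanishes.

The only remaining possibility is that $\gamma$ is a renormalization part. If $\omega<0$, (4.8) holds as it stands. Otherwise it holds after $\omega+1$ derivatives with respect to $q$. The pole part is thus a polynomial in $q$ supported at $\alpha=0$.

By (4.2), each Laurent coefficient is annihilated by a power of $\mathcal D-\omega$, where $\mathcal D$ measures mass dimension. The term $\partial^k\delta(\alpha)P_k(q)\,d\alpha$ is an eigenvector of $\mathcal D$ with eigenvalue $2|k|+\deg P_k$. This gives (4.6) and completes the induction.

It remains to integrate over all $\alpha$. Split each range smoothly into $\alpha\le2$ and $\alpha\ge1$, and let $\gamma$ be the set of lines of the first kind. In the box, each line of the second kind gives a smooth, rapidly decreasing function of its momentum. These lines damp every loop variable outside $\mathcal L(\gamma)$. The subtracted diagram is therefore finite at $\epsilon=0$.

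Pairing (4.6) with $e^{-\sum\alpha m^2}$ gives a polynomial in momenta and masses. The parts with no piece have the counterterms of $S_F$. We conclude that *all other divergences are removed by local vertices of dimension four which are linear in one head and independent of $L_\perp$.*

## V. The BRST Identities and the Renormalization Constants

### V.1 The form of the counterterms

The matrix $u$ can be multiplied on either side. We use the ghost $C$ for the left action and an external ghost $\kappa(x)$, of dimension zero, for the right action:

$$sV_\mu=\partial_\mu C+[V_\mu,C],\qquad s\Psi=-C\Psi,\qquad sC=-C^2,$$

$$su=-Cu+u\kappa,\qquad s\kappa=-\kappa^2,\qquad sa_i=\partial_i\kappa+[a_i,\kappa]. \tag{5.1}$$

This defines $s\varphi$, and $s^2\varphi=0$. It follows that $sA_\mu=\partial_\mu\kappa+[A_\mu,\kappa]$ and $s\psi=-\kappa\psi$.

Let $b,\rho,J_\mu,\eta,\bar\eta$ rotate covariantly with $\kappa$, let $K$ be inert, and let $\bar C$ transform as usual. For any $Z_A$, $Z_\psi$ and $\theta(\varphi)$, the action $S=S_F+S_u$ then changes only by a term free of quantum fields. The generating functional $\Gamma$ of irreducible diagrams satisfies

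$$\mathcal S(\Gamma)=\int d^Dx\,J_0\cdot\partial_0\kappa, \tag{5.2}$$

where $\mathcal S$ is the Zinn-Justin operator of (5.1).

The usual diagrammatic proof of (5.2) applies. It consists of shifting loop momenta and cancelling an inverse propagator against a line, by $k^2e^{-\alpha k^2}=-\partial_\alpha e^{-\alpha k^2}$. For large $\mathrm{Re}\,\epsilon$ the $\alpha$ integrals converge, and the boundary term is the contracted diagram. A line closing on its own vertex gives zero. The cancelled line either is instantaneous or ends on a vertex outside $T$. No closed instantaneous loop is therefore created or destroyed, and omitting these loops respects the identity.

Suppose that $Z_A$, $Z_\psi$ and $\theta(\varphi)$ have been chosen to supply all counterterms below $n$ loops. By Section IV, the remaining pole part $\Delta$ at $n$ loops is local, has dimension four and is linear in one head. Being independent of $L_\perp$, it is invariant under global color rotations, space rotations, time reflection and charge conjugation. It contains $b$ only through $\mathcal J_i$, because the vertices inside loops do.

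The pole part of (5.2) states that the classical action plus $\Delta$ satisfies the same identity to first order in $\Delta$. This is a polynomial relation among momenta, so its validity in the box implies its validity everywhere.

The coefficient of a head has dimension at most $3/2$. It cannot contain $\bar C$ or the BRST sources of $S_F$. By ghost number, $C$ and $\kappa$ then occur only with $K$, linearly and without derivatives.

We treat the $K$ term as for a nonlinear sigma model [19]. Write $s\varphi=C^aX_a+\kappa^aY_a$ at the classical level. The vector fields $X_a$ and $Y_a$ each form a frame on the group, and

$$[X_a,X_b]=f^{abc}X_c,\qquad[Y_a,Y_b]=f^{abc}Y_c,\qquad[X_a,Y_b]=0. \tag{5.3}$$

Let the $K$ term of $\Delta$ be $K\cdot(C^aX_a'+\kappa^aY_a')$. The part of the identity linear in $K$ says that $X+X'$ and $Y+Y'$ obey (5.3) to first order. Putting $X'_a=w_a^eY_e$, we find

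$$X_aw_b^e-X_bw_a^e=f^{abc}w_c^e. \tag{5.4}$$

Thus the one-forms defined by $w^e(X_a)=w^e_a$ are closed. By the Poincaré lemma for power series, $w^e=dW^e$ with $W^e(0)=0$. The solution is unique and hence color covariant.

It follows that $X_a'=[X_a,W^eY_e]$, which is the effect of a reparametrization of $\varphi$. We remove it by adjusting $\theta(\varphi)$.

The remaining $Y'_a$ commutes with all the $X_b$, so it is a constant combination of the $Y_b$. Color invariance gives $Y_a'=zY_a$. The second relation of (5.3) then requires $2z=z$, so $z=0$.

What is left of $\Delta$ has no $K$ term and is annihilated by $s$. Invariance under $C$ allows us to transform $u$ to 1, so it depends on $V,\Psi,u$ only through $A$ and $\psi$. Dimension and the global symmetries leave

$$\Delta=\int d^Dx\Big[\mathcal J_i\cdot(z_1A_i-z_2a_i)+z_0\,J_0\cdot A_0+z_3(\bar\eta\psi+\bar\psi\eta)\Big]. \tag{5.5}$$

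Its variation under $\kappa$ is

$$s\Delta=\int d^Dx\big[(z_1-z_2)\,\mathcal J_i\cdot\partial_i\kappa+z_0\,J_0\cdot\partial_0\kappa\big]. \tag{5.6}$$

Hence $z_1=z_2$ and $z_0=0$. The two surviving poles are absorbed into $Z_A$ and $Z_\psi$, and the induction proceeds.

Setting $a_i=K=\kappa=0$ proves the assertions of Section I for $A_i$, $A_0$, $\psi$ and $\bar\psi$. The equal time correlators are included, because the wires were included in Section IV and require no counterterms.

### V.2 The ghosts and the Coulomb gauge identity

Varying $\rho$ in $Z_A\partial_iA_i=\rho$ gives

$$u^{-1}\delta u=-Z_A^{-1}G\,\delta\rho. \tag{5.7}$$

Let $O_k$ be any of the renormalized gluon or quark fields. Let $\delta_yO_k$ be its gauge variation with the parameter $Z_A^{-1}G(\mathbf x,\mathbf y)\delta(x_0-y_0)$. This is its Coulomb gauge BRST variation, contracted with an antighost at $y$. Differentiating with respect to $\rho(y)$, we obtain the BRST identity

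$$\langle b(y)\,O_1\cdots O_n\rangle=\sum_k\langle O_1\cdots\delta_yO_k\cdots O_n\rangle. \tag{5.8}$$

The $k$-th term is the sum of the diagrams in which the $\rho$ vertex lies on the tree of $O_k$. Contracting a part with one piece does not change the tree to which a vertex belongs. This class of diagrams is therefore closed under $\mathcal R$, and each term of (5.8) is finite.

Now take $O_k=A_0$, and let an additional energy $E$ enter at $\rho$ and leave at $J_0$. Since $\delta A_0=D_0(u^{-1}\delta u)$, the amplitude is linear in $E$. Its slope is, up to a phase, an insertion of $Z_A^{-1}G$, which is therefore finite. The same argument applies to several such insertions. Ghost Green's functions are antisymmetrized products of them, so the proof of (1.1) is complete.

### V.3 A check at one loop

Take a constant background $V_\mu=B_\mu$ with $\varphi=0$. Write $M_\mu=\mathrm{ad}\,B_\mu$ and let $v_\mu$ be the fluctuation. By (3.3), the one loop coefficient of $\mathcal J_i$ or $J_0$ is

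$$\big\langle[v_\mu+\tfrac12(\partial_\mu+M_\mu)\theta,\ \theta]\big\rangle,\qquad\theta=G\,i\mathbf k\cdot\mathbf v,\qquad G=(\mathbf k^2-i\mathbf k\cdot\mathbf M)^{-1}. \tag{5.9}$$

To first order in $B$, the Feynman gauge propagator is

$$P_{\mu\nu}=g^2\left[\frac{\delta_{\mu\nu}}{k^2}+i\,\frac{2k\cdot M\,\delta_{\mu\nu}-k_\mu M_\nu-k_\nu M_\mu}{k^4}\right]. \tag{5.10}$$

Thus (5.9) is the momentum integral of $f^{abc}Q_\mu^{bc}$, where

$$Q_\mu=-iP_{\mu j}k_jG+\tfrac12(ik_\mu+M_\mu)\,G^2\,k_iP_{ij}k_j. \tag{5.11}$$

After averaging over spatial directions, the terms linear in $M$ are

$$Q_0=g^2M_0\left[-\frac1{k^4}+\frac1{2\mathbf k^2k^2}-\frac{k_0^2}{\mathbf k^2k^4}\right],\qquad Q_i=g^2M_i\left[\frac1{2\mathbf k^2k^2}-\frac2{3k^4}\right]. \tag{5.12}$$

On the three-sphere, $k^2/\mathbf k^2$ averages to 2 and $k_0^2/\mathbf k^2$ averages to 1. Also $f^{abc}M_\mu^{bc}=-NB^a_\mu$. With $\zeta=g^2N/(16\pi^2\epsilon)$, the ultraviolet poles of (5.9) are $\zeta B_0$ and $-\zeta B_i/3$.

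In Feynman gauge the bare field $V$ is $1-\zeta$ times the renormalized one, for any number of flavors. The total coefficient of $J_0\cdot B_0$ is therefore $1-\zeta+\zeta=1$, as (5.6) demands. That of $\mathcal J_i\cdot B_i$ is $Z_A(1-4\zeta/3)$, so

$$Z_A=1+\frac43\,\frac{g^2N}{16\pi^2\epsilon}. \tag{5.13}$$

This is the known one loop renormalization of the Coulomb gauge ghost propagator [20]. The finiteness of $A_0$, with the coupling absorbed, means that the Coulomb propagator carries the whole charge renormalization, in agreement with Eq. (5.38) of Ref. [5].

## VI. Concluding Remarks

The representation (3.4) gives a BRST invariant regularization of Coulomb gauge with continuous time and no lattice. In it the Green's functions are finite to all orders after the renormalization (1.1). The ordering terms never appear separately and need no counterterms of their own. The reason is (4.3): subdiagrams linked through energy alone converge, even after their own divergences have been subtracted. In particular, the Green's functions (3.4) contain no uncancelled divergence of the kind reported in Ref. [9], at three loops or beyond.

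The result has three limits. First, it is perturbative and says nothing about Gribov copies. Second, it concerns ultraviolet divergences: the constants do not depend on $L_\perp$, but I have not studied the limit $L_\perp\to\infty$ of the Green's functions. Third, it is a statement about the Green's functions defined by (3.4). It does not assign values to individual diagrams of the conventional Coulomb gauge rules, and I have not recomputed the sum in Ref. [9]. Nor have I proved that the interpolating gauges or the discrete time scheme converge to the same functions.

## Appendix A

We establish here the analytic properties used in Section IV. Consider the Hepp sector $\alpha_1\le\dots\le\alpha_n$ of a set $\gamma$, with $\alpha_n$ bounded, and put

$$\sqrt{\alpha_l}=t_lt_{l+1}\cdots t_n,\qquad\gamma_l=\{1,\dots,l\}. \tag{A.1}$$

Add the lines in this order, starting from the empty set for spatial momenta and from $T$ for energies. Whenever a line $j$ closes a loop, take the corresponding component of its momentum as a loop variable, and write it as $p_j/\sqrt{\alpha_j}$.

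Apart from $T$, the loop closed by $j$ contains only lines $l\le j$. Every component that occurs in a Gaussian therefore has the form

$$\sqrt{\alpha_l}\,k_l=\sqrt{\alpha_l}\,q_l+\sum_{j\ge l}c_{lj}\,t_l\cdots t_{j-1}\,p_j,\qquad c_{lj}=0,\pm1. \tag{A.2}$$

The exponent is $\sum p_j^2$ plus squares of linear forms in $p$ and $q$, whose coefficients are polynomials in $t$. The numerators, including the energy factors, are polynomials in $p$, $q$, $t$ and $1/t$. Gaussian integration gives

$$F_\gamma\,d\alpha=\prod_lt_l^{\,e_l+2\epsilon h(\gamma_l)}\ \Phi(t;q,\epsilon)\,dt, \tag{A.3}$$

with integers $e_l$. The function $\Phi$ is entire in $\epsilon$ and smooth on the closed sector, and its derivatives are polynomially bounded in $q$.

In the box, two components of each spatial $p_j$ are summed over a lattice of mesh $2\pi\sqrt{\alpha_j}/L_\perp$. Poisson's formula gives the infinite volume integral plus terms with winding numbers $w_j$, not all zero. These terms are bounded by powers times

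$$\exp\Big(-cL_\perp^2\sum_jw_j^2/\alpha_j\Big),\qquad c>0. \tag{A.4}$$

Derivatives with respect to $t$ bring down only powers of $L_\perp w_j$ and $\alpha_j^{-1/2}$ for those $j$ with $w_j\ne0$. The winding terms are thus smooth in $t$, and (A.3) holds in the box. They vanish with all derivatives faster than any power of $1/L_\perp$. Scaling all $\alpha$ by $\lambda^2$ replaces $L_\perp$ by $L_\perp/\lambda$, which gives the statement used in Step 3.

If $h(\gamma_l)>0$, the factor of $t_l$ in (A.3) is integrable for large $\mathrm{Re}\,\epsilon$. If $h(\gamma_l)=0$, the regulator does not help. This is where an energy divergence would appear.

In that case, split $F_{\gamma_l}$ into products over indecomposable sets, as in Step 2. A set with at least two pieces obeys (4.3). A set with at most one piece has no loop of either kind, so its amplitude is a Gaussian times a polynomial. In both cases $F\,d\alpha$ is $O(\lambda)$ when its parameters are scaled by $\lambda^2$.

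The lines outside $\gamma_l$ only integrate this estimate against Gaussians. Since the scaling is $t_l\to\lambda t_l$, the function $\Phi$ vanishes at $t_l=0$ to sufficient order that we may take $e_l\ge0$.

Thus (A.3) is integrable for large $\mathrm{Re}\,\epsilon$. Taylor expansion in the $t_l$ continues it to a distribution meromorphic in $\epsilon$. On compact sets of $\epsilon$ that avoid the poles, it involves a fixed finite number of derivatives of $\Phi$ and of the test function. This supplies the uniform bounds used in Section IV.
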